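\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Shifted sums of products of binomial coefficients]{On shifted sums of products of three binomial coefficients and Bernoulli--Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ be a prime. Z.-W. Sun proved that $\sum_{k=0}^{p-1}\binom{2k}k^2\binom{2k}{k+d}/64^k$ and three similar sums vanish modulo $p^2$ for the shifts $d$ of one parity. We determine
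$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\binom{2k}{k+d}\frac1{4^k}\pmod{p^3}$$
for every $p$-adic integer $a$ and every $d$. This is the case $N=1$ of a congruence modulo $p^3N^2$ for sums of length $pN$, which also extends Sun's theorem to prime powers. For $d=0$ we reach the modulus $(pN)^4$, and so determine the four sums of Rodriguez-Villegas modulo $p^4$. For three of them we express the new term through Bernoulli--Hurwitz numbers at a point of complex multiplication, for both split and inert primes $p>5$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p>3$ is a prime and $\N=\{0,1,2,\ldots\}$. For a $p$-adic integer $y\in\Z_p$ we write $\nu_p(y)$ for its order and $\res y{p^i}$ for its least nonnegative residue modulo $p^i$. A congruence modulo $m$ means that the difference lies in $m\Z_p$. For $a\in\Z_p$ and $d\in\Z$ put
$$T_k(a,d)=\binom ak\binom{-1-a}k\binom{2k}{k+d}\frac1{4^k},\qquad S_N(a,d)=\sum_{k=0}^{N-1}T_k(a,d),$$
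and abbreviate $t_k(a)=T_k(a,0)$ and $S_N(a)=S_N(a,0)$. For $a=-\frac12,-\frac13,-\frac14,-\frac16$ the product $\binom ak\binom{-1-a}k4^{-k}$ equals
$$\frac{\binom{2k}k^2}{64^k},\qquad\frac{\binom{2k}k\binom{3k}k}{108^k},\qquad\frac{\binom{2k}k\binom{4k}{2k}}{256^k},\qquad\frac{\binom{3k}k\binom{6k}{3k}}{12^{3k}},$$
and $(-1)^{\res ap}$ equals $(\frac{-1}p),(\frac{-3}p),(\frac{-2}p),(\frac{-1}p)$, respectively. Rodriguez-Villegas \cite{RV} predicted these four sums $S_p(a)$ modulo $p^2$. After work of Mortenson \cite{M} and others, Z.-W. Sun \cite[Theorems 1.1 and 1.3]{Su1} settled the last cases, and showed for the same four values of $a$ that
\begin{equation}\label{sun}
S_p(a,d)\equiv0\pmod{p^2}\qquad\text{if }0\le d<p\text{ and }d\not\equiv\res ap\pmod2.
\end{equation}

Z.-H. Sun \cite{S2} extended the case $d=0$ of \eqref{sun} to general $a$, and Guo and Zeng \cite{GZ} found $q$-analogues with shifts. Modulo $p^3$, the sum $S_p(a)$ was found by Long and Ramakrishna \cite{LR} for $a=-\frac12$, and by Pan, Tauraso and Wang \cite{PTW} in general. Z.-H. Sun \cite{S3} treated weighted sums modulo $p^3$ which cover the first few shifts, and Beukers \cite{B} gave a modular approach for split primes. For $d=0$ and longer sums, see Liu \cite{L1} and Swisher's conjecture (H.3) in \cite{Sw}. The only evaluation modulo $p^4$ known to us is that of Liu \cite{L2}, for $\sum_{k<p/2}t_k(-\frac12)$ with $p\equiv3\pmod4$.

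Our first result covers all shifts and all lengths divisible by $p$. Since $S_N(a,-d)=S_N(a,d)$, after replacing $d$ by $-d$ if necessary we can write
\begin{equation}\label{digits}
a=n+pb,\quad d=e+pf,\qquad n=\res ap,\quad 0\le e\le p,\quad e\equiv n\pmod 2,
\end{equation}
with $b\in\Z_p$ and $f\in\Z$. Let $\Gamma_p$ be Morita's gamma function, and let $[P]$ be $1$ or $0$ according as $P$ holds or not. Define
$$W(x)=-\frac{\Gamma_p(x+\frac12)}{\Gamma_p(\frac12)\Gamma_p(x+1)}$$
and
\begin{equation}\label{gamma}
\gamma(a,d)=(-1)^nW\Big(\frac{a+d}2\Big)W\Big(\frac{a-d}2\Big)\Big(\frac{p(b+f+1)}2\Big)^{[n+e>p]}\Big(\frac{p(b-f)}2\Big)^{[e>n]}.
\end{equation}
Set $\eta_0=0$ if $n$ is even and $\eta_1=-2/(n(n+1))$ if $n$ is odd, and continue by
\begin{equation}\label{eta}
(n+e)(n-e+1)\eta_e=(n+e-1)(n-e+2)\eta_{e-2}+4(-1)^n\qquad(2\le e\le p,\ 2\mid n-e).
\end{equation}
By parity the coefficient on the left is prime to $p$, so $\eta_e\in\Z_p$.

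\begin{theorem}\label{T1}
Let $a$ and $d$ be as in \eqref{digits}. For every positive integer $N$ we have
\begin{equation}\label{main}
S_{pN}(a,d)\equiv\gamma(a,d)S_N(b,f)+p^2\eta_e\Delta_N\pmod{p^3\Delta_N},
\end{equation}
where
$$\Delta_N=N(N-f)T_N(b,f)=\frac{2N^2}{4^N}\binom bN\binom{-1-b}N\binom{2N-1}{N+f}\in N^2\Z_p.$$
\end{theorem}

Taking $N=1$, with $f=-1$ and with $f=0$, gives every shift modulo $p^3$.

\begin{corollary}\label{C1}
Let $a=n+pb$ as above, and let $0\le e\le p$ with $e\equiv n\pmod 2$. Then
\begin{align}
S_p(a,p-e)&\equiv-\frac{b(b+1)}2\,p^2\eta_e\pmod{p^3},\label{van}\\
S_p(a,e)-S_p(a,p-e)&\equiv\gamma(a,e)\pmod{p^3}.\label{refl}
\end{align}
\end{corollary}

\begin{remark}
Congruence \eqref{van} contains \eqref{sun}. It also shows that the exponent in \eqref{sun} is best possible when $p\nmid b(b+1)$, because by \eqref{eta} the numbers $\eta_e$ and $\eta_{e-2}$ are never both divisible by $p$. The endpoints $e=0$ and $e=p$ of \eqref{refl} are the evaluations of $S_p(a)$ in \cite{LR,PTW}.
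\end{remark}

For prime powers, let $\mu_r(y)$ be the number of $i\in\{1,\ldots,r\}$ with $\res y{p^i}$ odd. Also set
$$M_N(a)=\sum_{k=0}^{N-1}\big(k-a(a+1)\big)t_k(a).$$

\begin{corollary}\label{C2}
Let $a\in\Z_p$, $d\in\Z$, $r\ge1$, and let $N$ be a positive multiple of $p^r$.

{\rm(i)} We have $\nu_p(S_N(a,d))\ge\mu_r(a+d)+\mu_r(a-d)$. Equality holds if $N=p^r$ and both numbers $\res aN\pm d$ are even and lie in $[0,N-1]$.

{\rm(ii)} If $N=p^r$ and $d\not\equiv\res aN\pmod2$, then $\nu_p(S_N(a,d))\ge2+\mu_{r-1}(a+d)+\mu_{r-1}(a-d)$.

{\rm(iii)} If $\mu_r(a)=0$, then $M_N(a)\equiv0\pmod{p^{2r}}$.
\end{corollary}

For the four special values of $a$ we have $b\in\{a,-1-a\}$, so every $p$-adic digit of $a$ is $n$ or $p-1-n$. Hence part (iii) applies whenever $n$ is even. For example,
$$\sum_{k=0}^{p^r-1}\frac{9k+2}{108^k}\binom{2k}k^2\binom{3k}k\equiv0\pmod{p^{2r}}\qquad\text{if }p\equiv1\pmod3;$$
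compare the conjectures in \cite[Section 5]{Su2}.

We next pass to the fourth power of $p$. Let $B_k$ be the Bernoulli numbers and $q_p(2)=(2^{p-1}-1)/p$. Define $h_0,\ldots,h_{p-1}\in\Z_p$ by
\begin{equation}\label{h}
h_0=\frac76B_{p-3},\qquad h_1=4q_p(2)-2,\qquad n^2h_n=(n-1)^2h_{n-2}-\frac2{n-1}-\frac2n.
\end{equation}

\begin{theorem}\label{T2}
Let $a=n+pb\in\Z_p$ with $n=\res ap$. There is $h\in\Z_p$ with $h\equiv h_n\pmod p$ such that, for every positive integer $N$, the following holds modulo $(pN)^4t_N(b)$:
$$S_{pN}(a)\equiv(pN)^3t_N(b)\,h+W\Big(\frac a2\Big)^2\times\begin{cases}S_N(b)&\text{if }2\mid n,\\-p^2M_N(b)/4&\text{if }2\nmid n.\end{cases}$$
In particular,
\begin{equation}\label{p4}
S_p(a)\equiv W\Big(\frac a2\Big)^2\Big(\frac{p^2b(b+1)}4\Big)^{[2\nmid n]}-\frac{b(b+1)}2\,p^3h_n\pmod{p^4}.
\end{equation}
\end{theorem}

This also determines all the shifted sums $S_p(a,d)$ modulo $p^4$; see Remark \ref{R31}. Our last theorem identifies $h_n$ for three of the sums of Rodriguez-Villegas. We attach to them the following data.
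$$\begin{array}{c|c|c|c|c}
a&\ell&C&P_4(\lambda)&P_6(\lambda)\\\hline
-1/2&4&64&1+14\lambda+\lambda^2&1-33\lambda-33\lambda^2+\lambda^3\\
-1/3&3&108&1+8\lambda&1-20\lambda-8\lambda^2\\
-1/4&2&256&1+3\lambda&1-9\lambda
\end{array}$$
For even $k\ge4$, the Eisenstein series $E_k=1-\frac{2k}{B_k}\sum_{m\ge1}\sigma_{k-1}(m)q^m$ is a polynomial in $E_4$ and $E_6$. Let $P_k\in\Q[\lambda]$ be the same polynomial in $P_4$ and $P_6$. Up to sign, the numbers $B_kP_k(\lambda)$ are the Bernoulli--Hurwitz numbers \cite{K} of the curve $y^2=4x^3-P_4x/12+P_6/216$. At $\lambda=\frac12$ this curve has complex multiplication by $\Z[\sqrt{-\ell}]$.

\begin{theorem}\label{T3}
Let $p>5$, $a\in\{-\frac12,-\frac13,-\frac14\}$ and $n=\res ap$. Put
$$\Lambda_p=\frac{B_{p-3}P_{p-3}(\frac12)}{P_{p-1}(\frac12)}\quad\text{if }\Big(\frac{-\ell}p\Big)=1,\qquad
\Lambda_p=\frac{B_{p-3}P'_{p-3}(\frac12)}{P'_{p-1}(\frac12)}\quad\text{if }\Big(\frac{-\ell}p\Big)=-1.$$
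In each case the numerator is $p$-integral, the denominator is a $p$-adic unit, and
\begin{equation}\label{BH}
h_n\equiv\frac{80}{\ell^2-1}\Lambda_p\pmod p.
\end{equation}
\end{theorem}

Thus the last term of \eqref{p4} becomes $\frac23p^3\Lambda_p$, $\frac{10}9p^3\Lambda_p$ and $\frac52p^3\Lambda_p$, respectively. In the first case,
$$\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{64^k}\equiv\begin{cases}-\Gamma_p(\frac14)^4+\frac23p^3\Lambda_p\pmod{p^4}&\text{if }p\equiv1\pmod4,\\[3pt]-\frac{p^2}{16}\Gamma_p(\frac14)^4+\frac23p^3\Lambda_p\pmod{p^4}&\text{if }p\equiv3\pmod4.\end{cases}$$

\begin{remark}
For $a=-\frac12$, both sides of \eqref{BH} are $3$ modulo $7$ when $p=7$, and $5$ modulo $13$ when $p=13$. For $a=-\frac16$ the sum is determined modulo $p^4$ by \eqref{h} and \eqref{p4}, but we have not found an analogue of \eqref{BH}.
\end{remark}

Our method is a version, for summands, of Dwork's Frobenius structure \cite{D}. It combines polynomial reduction, applied to supercongruences in \cite{HMZ}, with $p$-adic approximation by terminating sums, as in \cite{LR,PTW}. Sections 2, 3 and 4 contain the proofs of the three theorems, in order.

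\section{Proof of Theorem 1.1}

Write $(x)_k=x(x+1)\cdots(x+k-1)$ and $w(k)=(\frac12)_k/k!$. With $1/m!=0$ for $m<0$,
\begin{equation}\label{term}
T_k(a,d)=\frac{(-a)_k(1+a)_k\,w(k)}{(k+d)!\,(k-d)!}.
\end{equation}
Identity \eqref{rec} below unifies the recurrences used in \cite{Su1}.

\begin{lemma}\label{L21}
If $a\in\N$ and $|d|\le a<N$, then
\begin{equation}\label{fin}
S_N(a,d)=\begin{cases}(-1)^aw(\frac{a+d}2)w(\frac{a-d}2)&\text{if }2\mid a-d,\\0&\text{otherwise.}\end{cases}
\end{equation}
For all $a$, $d$ and $N$ we have
\begin{gather}
(d-a)(d+a+1)S_N(a,d)-(d+1-a)(d+a+2)S_N(a,d+2)=4N(d+1)T_N(a,d+1),\label{rec}\\
M_N(a)=2N^2t_N(a)+a(a+1)S_N(a,1).\label{M}
\end{gather}
\end{lemma}

\begin{proof}
For $a\in\N$, the sum $\sum_k\binom ak\binom{-1-a}kx^k$ is the Legendre polynomial of degree $a$ at $1-2x$. At $x=(2+y+y^{-1})/4$ its classical expansion is $(-1)^a\sum_{i+j=a}w(i)w(j)y^{i-j}$. The coefficient of $y^d$ gives \eqref{fin}.

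Both sides of \eqref{rec} and of \eqref{M} vanish for $N=0$, so we compare the increments from $N=k$ to $N=k+1$. Put $m=d+1$ and $c=-a(a+1)$. For \eqref{rec} remove the common factor $(-a)_k(1+a)_kw(k)/((k+m+1)!(k-m+1)!)$. What remains is the identity
\begin{multline*}
(m^2-m+c)(k+m)(k+m+1)-(m^2+m+c)(k-m)(k-m+1)\\=4m\big((k^2+k+c)(k+\tfrac12)-k((k+1)^2-m^2)\big).
\end{multline*}
For \eqref{M} remove $t_k(a)$. What remains is $k+c=\big((k^2+k+c)(2k+1)-ck\big)/(k+1)-2k^2$.
\end{proof}

Call a power series over $\Q_p$ \emph{restricted} if its coefficients tend to $0$. Such a series is determined by its values on a dense set of points with coordinates in $\Z_p$. Let $\cR$ be the ring of series in $\Z_p[[x,y,z]]$ whose coefficients of total degree $i$ have order greater than $3i/4$, for all $i\ge1$. The coefficients of degree $2$, $3$ and at least $4$ are then divisible by $p^2$, $p^3$ and $p^4$, respectively.

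An element of $\cR$ with unit constant term is a unit of $\cR$. Substituting polynomials over $\Z_p$ of degree at most one for the variables preserves $\cR$. Since $\nu_p(m!)\le(m-1)/4$ for $m\ge1$, the exponential of an element without constant term lies in $\cR$. In particular $u^x\in\cR$ for $u\in1+p\Z_p$.

\begin{lemma}\label{L22}
Let $\Pi(x)=\Gamma_p(px)$ and $\beta(x,y)=\Pi(x+y)/(\Pi(x)\Pi(y))$. Then $\Pi(x)\Pi(-x)=1$, $\beta$ is a unit of $\cR$, and
$$\beta(x,y)=1-p^3\zeta_p(3)xy(x+y)+(\text{terms of degree}\ge5),\qquad\zeta_p(3)\equiv B_{p-3}/3\pmod p.$$
\end{lemma}

\begin{proof}
We have $\Pi(x)\equiv1\pmod p$ on $\Z_p$, and the standard expansion (see \cite[\S11.5]{C})
$$\log\Pi(x)=\Pi'(0)x-\sum_{i\ge3,\ 2\nmid i}\zeta_p(i)\frac{(px)^i}i.$$
Here $\zeta_p(i)$ is the $p$-adic limit of $-B_m/m$ along $m=1-i+(p-1)p^s$, $s\to\infty$. By the theorems of von Staudt--Clausen and Kummer, $p(i-1)\zeta_p(i)\in\Z_p$ for all $i$, $\zeta_p(i)\in\Z_p$ for $i<p$, and $\zeta_p(3)\equiv B_{p-3}/3\pmod p$.

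It remains to check that $\log\beta\in\cR$. Its part of degree $i$ is $-\zeta_p(i)p^i((x+y)^i-x^i-y^i)/i$. This has order at least $i$ if $i<p$, and at least $p-1>3p/4$ if $i=p$. For odd $i>p$ the order is at least $i-1-s$ with $s=\nu_p(i(i-1))$, so we need $i>4(s+1)$. This is clear for $s=0$, and otherwise follows from $i\ge\max(2p+1,5^s)$.
\end{proof}

Let $0\le j,m<p$, $k\in\N$ and $y\in\Z_p$. Separating the factors divisible by $p$ gives
\begin{equation}\label{poch}
(py-m)_{pk+j}=(-1)^{k+j}p^k(y)_k\,\big(p(y+k)\big)^{[j>m]}\,\frac{\Gamma_p(p(y+k)+j-m)}{\Gamma_p(py-m)}.
\end{equation}
Consequently
\begin{equation}\label{w}
w(pk+j)=W(pk+j)\,w(k)\,\big(p(k+\tfrac12)\big)^{[2j>p]},\qquad
\frac1{i!}=\frac{(-1)^{i+1}p^{-\lfloor i/p\rfloor}}{\lfloor i/p\rfloor!\;\Gamma_p(i+1)}\quad(i\in\Z).
\end{equation}
Also $\beta(k,l)=\binom{pk+pl}{pk}/\binom{k+l}k$ for $k,l\in\N$, whence $W(px)=4^{(1-p)x}\beta(x,x)$. By the functional equation of $\Gamma_p$, the quotient $\Gamma_p(px+c+i)/\Gamma_p(px+c)$ is a unit of $\cR$ for all $c\in\Z_p$ and $i\in\Z$. So $W(px+i)$ is a unit of $\cR$ as well.

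\begin{lemma}\label{L23}
Fix $0\le n,j<p$ and $0\le e\le p$, of any parities. For $k\in\N$, $b\in\Z_p$ and $f\in\Z$,
$$T_{pk+j}(n+pb,e+pf)=U_k\,G_j(k,b,f),\qquad U_k=\frac{(-b)_k(1+b)_k\,w(k)}{(k+f+1)!\,(k-f)!},$$
where $G_j(x,y,z)$ is the product of a unit of $\cR$ and
\begin{multline*}
p^{-1}\big(p(x+z+1)\big)^{[j+e<p]}\big(p(x-z)\big)^{[j<e]}\big(p(x+\tfrac12)\big)^{[2j>p]}\\
\times\big(p(x-y)\big)^{[j>n]}\big(p(x+y+1)\big)^{[j+n\ge p]}.
\end{multline*}
In particular, $G_j$ is an element of $\cR$ times a polynomial of degree one over $\Z_p$.
\end{lemma}

\begin{proof}
In \eqref{term} apply \eqref{poch} with $(y,m)=(-b,n)$ and $(1+b,p-1-n)$, and apply \eqref{w}. The two factorials lead to the integer parts $k+f+[j+e\ge p]$ and $k-f-[j<e]$. This produces $U_k$ and the displayed factors. Up to a unit of $\cR$ evaluated at $(k,b,f)$, the remaining factor is
$$\frac{\Pi(k-b)\Pi(k+b)}{\Pi(-b)\Pi(b)\Pi(k+f)\Pi(k-f)}=\frac{\beta(k+f,k-f)}{\beta(k+b,k-b)},$$
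which is also such a unit. Finally, at least one of the first three exponents is $1$, since $j+e\ge p$ and $j\ge e$ imply $2j>p$.
\end{proof}

\begin{lemma}\label{L24}
Let $Q=x(x+z+1)(x-z)$ or $Q=x^3$. For a restricted series $H$ put
$$\cL H=(x-y)(x+y+1)(x+\tfrac12)H(x+1,y,z)-Q\,H(x,y,z).$$

{\rm(i)} If $pG\in\cR$, then $G=g_0(y,z)+g_1(y,z)x+\cL H$ with $g_0,g_1,H$ restricted.

{\rm(ii)} Let $H$ be restricted. Suppose that the coefficients of $\cL H$ of total degree $3$ are divisible by $p^s$, and those of higher degree by $p^{s+1}$. Then $H\equiv p^s\eta\pmod{p^{s+1}}$ coefficientwise, for a constant $\eta\in\Z_p$.
\end{lemma}

\begin{proof}
(i) For $i\ge2$, the polynomial $\cL x^{i-2}$ has degree $i$ in $x$. Its leading coefficient is $i-\frac32$ for the first choice of $Q$ and $i-\frac12$ for the second. Successive division gives
$$(2i)!\,x^i\in\Z_p[y,z]+\Z_p[y,z]\,x+\cL\,\Z_p[x,y,z].$$
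Apply this to each monomial of $G$. The resulting sums converge because $\nu_p((2i)!)\le i/2$.

(ii) Suppose $H\ne0$, and write $H=p^\sigma H_1$, where $H_1$ reduces modulo $p$ to a nonzero polynomial of total degree $\delta$. The operator $\cL$ multiplies the leading form of this polynomial by $x(z^2-y^2)$ or by $-xy^2$. So some coefficient of $\cL H$ of degree $\delta+3$ has order exactly $\sigma$. Hence $\sigma\ge s$, and $\sigma=s$ forces $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $n$ and $e$, and take $Q=x(x+z+1)(x-z)$. By Lemmas \ref{L23} and \ref{L24}(i), after renaming $g_0$,
$$\sum_{j=0}^{p-1}G_j=g_0(y,z)+g_1(y,z)(x+z+1)+\cL H.$$
We have $T_k(b,f)=(k+f+1)U_k$, $T_k(b,f+1)=(k-f)U_k$ and
$$(k+1)(k+f+2)(k+1-f)U_{k+1}=(k-b)(k+b+1)(k+\tfrac12)U_k.$$
Evaluate the decomposition at $(k,b,f)$, multiply by $U_k$, and sum over $k<N$. The last term telescopes, and we get
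\begin{equation}\label{exact}
S_{pN}(a,d)=g_0(b,f)\sum_{k<N}U_k+g_1(b,f)S_N(b,f)+\Delta_NH(N,b,f).
\end{equation}

To find $g_0$ and $g_1$, take integers $N>b>|f|+1$. Then $\Delta_N=0$, and \eqref{fin} applies to $S_{pN}(a,d)$, $S_N(b,f)$ and $S_N(b,f+1)$. For either parity of $b-f$, such pairs $(b,f)$ are dense in $\Z_p^2$. If $b-f$ is odd, then $S_{pN}(a,d)=S_N(b,f)=0$, while
$$(2f+1)\sum_{k<N}U_k=S_N(b,f)-S_N(b,f+1)\ne0.$$
Thus $g_0=0$. If $b-f$ is even, we now obtain
$$g_1(b,f)=(-1)^n\frac{w(\frac{a+d}2)\,w(\frac{a-d}2)}{w(\frac{b+f}2)\,w(\frac{b-f}2)},\qquad\text{where}\quad\frac{a\pm d}2=p\,\frac{b\pm f}2+\frac{n\pm e}2.$$
By \eqref{w} this equals $\gamma(a,d)$. (When $e>n$, write $\frac{a-d}2=p(k-1)+j$ with $k=\frac{b-f}2$ and $p/2<j<p$, and use $(k-\frac12)w(k-1)=kw(k)$.) As a function of $(b,f)$, $\gamma(a,d)$ is given by an element of $\cR$. By density this element is $g_1$.

It follows that $\cL H$ is a sum of elements of $\cR$ multiplied by polynomials of degree one over $\Z_p$. Lemma \ref{L24}(ii) gives $H\equiv p^2\eta_e'\pmod{p^3}$ for a constant $\eta'_e\in\Z_p$. By \eqref{exact}, it remains to show that $\eta'_e\equiv\eta_e\pmod p$.

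Take $N=b=1$ and $f=-1$, so that $a=n+p$ and $\Delta_1=-1$. Then \eqref{exact} reads
$$S_p(a,p-e)\equiv-p^2\eta'_e\pmod{p^3}.$$
For $e=0$ the left side is $0$. For $e\ge1$ use \eqref{rec} with $N=p$ and $d=p-e$. The two products multiplying the sums are congruent modulo $p$ to $-(n+e)(n-e+1)$ and $-(n+e-1)(n-e+2)$. Since $\binom ap\binom{-1-a}p\equiv-2\pmod p$, the right side of \eqref{rec} is
$$\frac{4p(p-e+1)}{4^p}\binom ap\binom{-1-a}p\binom{2p}{e-1}\equiv\begin{cases}-2p^2\pmod{p^3}&\text{if }e=1,\\4(-1)^ep^2\pmod{p^3}&\text{if }2\le e\le p.\end{cases}$$
As $S_p(a,p+1)=0$, the $\eta_e'$ have the same initial value and the same recurrence modulo $p$ as the $\eta_e$. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We may assume \eqref{digits}. Theorem \ref{T1} gives
\begin{equation}\label{step}
S_N(a,d)\equiv\gamma(a,d)S_{N/p}(b,f)\pmod{p^{2r}}.
\end{equation}
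Let $j$ be even with $-p<j<2p$. Then $\res{j+py}{p^i}=j+p\res y{p^{i-1}}$, with two exceptions: $p^i$ must be subtracted if $j>p$ and $p^{i-1}\mid y+1$, and added if $j<0$ and $p^{i-1}\mid y$. In both exceptions $\res y{p^{i-1}}$ is even. Therefore
$$\mu_r(j+py)=\mu_{r-1}(y)+[j>p]\min\{r,\nu_p(p(y+1))\}+[j<0]\min\{r,\nu_p(py)\}.$$
Applying this to $a\pm d=(n\pm e)+p(b\pm f)$ yields
\begin{equation}\label{mu}
\mu_r(a+d)+\mu_r(a-d)\le\nu_p(\gamma(a,d))+\mu_{r-1}(b+f)+\mu_{r-1}(b-f).
\end{equation}
The left side is at most $2r$. So the inequality in (i) follows from \eqref{step} by induction, starting from the trivial case $r=0$.

Now let $N=p^r$, $m=\res a{p^r}$ and $m'=\res b{p^{r-1}}$, so that $m\pm d=(n\pm e)+p(m'\pm f)$. Suppose that $m\pm d$ are even and lie in $[0,p^r-1]$. Then $m'\pm f$ are even and lie in $[0,p^{r-1}-1]$. Moreover $m'+f+1<p^{r-1}$ if $n+e>p$, and $m'-f>0$ if $e>n$. Hence each linear factor present in \eqref{gamma} has order less than $r$, and \eqref{mu} is an equality. Its left side is now at most $2r-2$. Equality in (i) follows from \eqref{step} by induction, starting from $S_1(a,0)=1$.

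In (ii), $m'-f$ is odd. If $r=1$, then $S_1(b,f)=0$ and \eqref{step} suffices. If $r>1$, use induction, \eqref{step}, and \eqref{mu} with $r-1$ in place of $r$.

In (iii), for $i\le r$ the residue $\res{a+1}{p^i}$ is odd unless $p^i\mid a+1$, and $\res{a-1}{p^i}$ is odd unless $p^i\mid a$. So $p^{2r}\mid a(a+1)S_N(a,1)$ by (i), and \eqref{M} finishes the proof.
\end{proof}

\section{Proof of Theorem 1.2}

Fix $n$. By Lemma \ref{L23} with $e=f=0$, the series $F_j(x,y)=G_j(x,y,0)/(x+1)$ lie in $\cR$ and satisfy
\begin{equation}\label{F}
t_{pk+j}(n+pb)=t_k(b)F_j(k,b)\qquad(0\le j<p).
\end{equation}
From now on $\cL$ is formed with $Q=x^3$, and the variable $z$ does not occur.

\begin{lemma}\label{L31}
We have $\sum_{j=0}^{p-1}F_j=g+\cL H$, where
$$g(x,y)=W\Big(\frac{n+py}2\Big)^2\times\begin{cases}1&\text{if }2\mid n,\\-p^2(x-y(y+1))/4&\text{if }2\nmid n,\end{cases}$$
and $H(x,y)$ is restricted, with $H\equiv p^3h'_n\pmod{p^4}$ for a constant $h_n'\in\Z_p$. Moreover, for $a=n+pb$,
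\begin{equation}\label{exact0}
S_{pN}(a)=\sum_{k<N}g(k,b)t_k(b)+N^3t_N(b)H(N,b).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L24}(i) we can write $\sum_jF_j=g_0(y)+g_1(y)(x-y(y+1))+\cL H$. Telescoping as before gives
$$S_{pN}(a)=g_0(b)S_N(b)+g_1(b)M_N(b)+N^3t_N(b)H(N,b).$$
Take integers $N>b\ge1$. Then $t_N(b)=0$, and $M_N(b)=b(b+1)S_N(b,1)$ by \eqref{M}. By \eqref{fin}, $S_N(b)\ne0=M_N(b)$ for even $b$, and $S_N(b)=0\ne M_N(b)$ for odd $b$. Also $S_{pN}(a)=0$ when $n+b$ is odd. Hence $g_1=0$ if $n$ is even, and $g_0=0$ if $n$ is odd.

When $n+b$ is even, apply Theorem \ref{T1} with $(e,f)=(0,0)$ for even $n$ and $(e,f)=(p,-1)$ for odd $n$. Since $\Delta_N=0$, it gives
$$S_{pN}(a)=W(a/2)^2S_N(b)\qquad\text{and}\qquad S_{pN}(a)=-\frac{p^2}4W(a/2)^2\,b(b+1)S_N(b,1),$$
respectively. By density this identifies the other coefficient. Finally $g\in\cR$, so $\cL H\in\cR$, and Lemma \ref{L24}(ii) applies with $s=3$.
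\end{proof}

\begin{lemma}\label{L32}
We have $h'_n\equiv h_n\pmod p$ for $0\le n<p$.
\end{lemma}

\begin{proof}
The case $N=1$ of \eqref{exact0} is the identity of restricted series
\begin{equation}\label{N1}
S_p(n+py)=g(0,y)-\frac{y(y+1)}2H(1,y).
\end{equation}
Differentiating at $y=0$, we find
\begin{equation}\label{der}
p^3h_n'\equiv H(1,0)=2\,\frac{\partial g}{\partial y}(0,0)-2p\,S_p'(n)\pmod{p^4}.
\end{equation}

Let $n=0$. From $W(px)=4^{(1-p)x}\beta(x,x)$ we get $\frac{\partial g}{\partial y}(0,0)=-2\log(1+p\,q_p(2))$. Also $t_k'(0)=-w(k)/k$ for $k\ge1$. By Tauraso \cite{T} and Z.-H. Sun \cite[Theorem 5.2]{S1}, respectively,
$$\sum_{k=1}^{p-1}\frac{w(k)}k\equiv-\sum_{k=1}^{(p-1)/2}\frac1k\equiv2q_p(2)-p\,q_p(2)^2+\frac23p^2q_p(2)^3+\frac7{12}p^2B_{p-3}\pmod{p^3}.$$
So \eqref{der} gives $h_0'\equiv\frac76B_{p-3}\pmod p$.

Let $n=1$. Since $W(\frac12)^2=4$, we have $\frac{\partial g}{\partial y}(0,0)=p^2$. Induction on $N\ge2$ shows that
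$$S_N'(1)=-\frac32+\sum_{k=2}^{N-1}\frac{k+1}{k(k-1)}w(k)=-\frac{2Nw(N)}{N-1}.$$
Furthermore $2w(p)=\binom{2p-1}{p-1}4^{1-p}\equiv1-2p\,q_p(2)\pmod{p^2}$. Thus
$$p^3h_1'\equiv2p^2\Big(1-\frac{2w(p)}{1-p}\Big)\equiv p^3\big(4q_p(2)-2\big)\pmod{p^4}.$$

For $n\ge2$ we use an identity of Z.-H. Sun \cite[(2.1)]{S3}, which also follows by induction on $N$:
$$(a+2)^2S_N(a+2)-(a+1)^2S_N(a)=\frac{2(2a+3)N^3t_N(a+1)}{(N-a-2)(N+a+1)}.$$
Put $N=p$ and $a=n-2+p$, and substitute \eqref{N1} with $y=1$ for both sums. The terms involving $W$ cancel, since $(a+2)W(\frac a2+1)=(a+1)W(\frac a2)$ when $p\nmid(a+1)(a+2)$. As $t_p(a+1)\equiv-1\pmod p$, we are left with
$$n^2h_n'-(n-1)^2h_{n-2}'\equiv-\frac{2(2n-1)}{n(n-1)}\pmod p.$$
This is the recurrence in \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Set $h=H(0,b)/p^3$. By Lemmas \ref{L31} and \ref{L32}, $h\equiv h_n\pmod p$ and $H(N,b)\equiv p^3h\pmod{p^4N}$. Now apply \eqref{exact0}.
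\end{proof}

\begin{remark}\label{R31}
No precision is lost in passing from \eqref{p4} to the shifts $0\le d<p$. If $d\not\equiv n\pmod2$, the first coefficient in \eqref{rec} is a unit, and one descends from $S_p(a,p)=S_p(a,p+1)=0$. If $d\equiv n\pmod2$ and $d+2<p$, the second coefficient is a unit, and one ascends from $d=0$ or $d=1$. For odd $n$, the starting value comes from \eqref{p4} and the identity $(a+1)S_N(a,1)+aS_N(a-1)=2N^2t_N(a-1)/(N-a)$, which follows by induction on $N$.
\end{remark}

\section{Proof of Theorem 1.3}

Let $p>5$, and let $a,\ell,C$ be as in the table. Put
$$\varepsilon=\Big(\frac{-\ell}p\Big)=(-1)^n,\qquad A(x)=(x-a)(x+a+1)(x+\tfrac12).$$
Since $b\in\{a,-1-a\}$, we have $t_k(b)=t_k(a)$. We denote this number by $t_k$, and write $F_j(x)$ for $F_j(x,b)$.

We recall the classical parametrizations of Jacobi and Ramanujan; see \cite[Chapter 17]{Be}, \cite{BBG} and \cite[Chapter 4]{Co}. Define
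$$s=q\prod_{m\ge1}\Big(\frac{1-q^{\ell m}}{1-q^m}\Big)^{24/(\ell-1)},\qquad\lambda=\frac{Cs}{4+Cs},\qquad Z=4\lambda(1-\lambda),\qquad\Theta=\sum_{k\ge0}t_kZ^k,$$
and let $D=q\,d/dq$ and $\theta=Z\,d/dZ$. Then $\Theta={}_2F_1(-a,1+a;1;\lambda)^2$ and $D\lambda=\lambda(1-\lambda)\Theta$, so that $D=(1-2\lambda)\Theta\,\theta$. The operator $\theta^3-ZA(\theta)$ annihilates $\Theta$, $\Theta\log q$ and $\Theta\log^2q$. Moreover
\begin{equation}\label{E}
E_k(q)=\Theta^{k/2}P_k(\lambda),\qquad E_k(q^\ell)=(-\Theta/\ell)^{k/2}P_k(1-\lambda)
\end{equation}
for $k=4,6$, and hence for every even $k\ge4$. Note that $\Z_p[[q]]=\Z_p[[\lambda]]$.

Treat $q^x$ as a symbol with $Dq^x=xq^x$, and set $(Z/C)^x=q^x(Z/(Cq))^x$. Define
$$\tau_k(x)=\prod_{i=0}^{k-1}\frac{A(x+i)}{(x+i+1)^3},\qquad Y(x)=(Z/C)^x\sum_{k\ge0}\tau_k(x)Z^k\in q^x\Q[[q,x]].$$
The Eichler integral in the next lemma is familiar from the companion series of Guillera and Rogers \cite{GR}.

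\begin{lemma}\label{L41}
We have $Y(x)=\Theta q^x(1+x^3\cE+O(x^4))$, where
$$\cE=\frac{240}{\ell^2-1}\sum_{m\ge1}\sigma_{-3}(m)\big(\ell^{-1}q^{\ell m}-q^m\big).$$
\end{lemma}

\begin{proof}
By \eqref{E} and the table,
$$\varphi:=(1-2\lambda)\Theta^2=\frac{\ell^2E_4(q^\ell)-E_4(q)}{\ell^2-1}=1+D^3\cE.$$
The operators $\theta^3-ZA(\theta)$ and $\varphi^{-1}D^3\Theta^{-1}$ have the same leading coefficient $1-Z=(1-2\lambda)^2$ and three independent common solutions, so they are equal. The first sends $Y$ to $x^3(Z/C)^x$. Writing $Y=\Theta q^xV$, we get $(D+x)^3V=x^3\varphi\cdot(Z/(Cq))^x$, and $V=1$ at $q=0$. Now compare the coefficients of $q^m$ for $m\ge1$.
\end{proof}

The proof of the following lemma carries Beukers' congruence $\sum_{k<p}t_kZ^k\equiv\Theta(q)/\Theta(q^p)\pmod{p^3}$ from \cite{B} one order further.

\begin{lemma}\label{L42}
Let $\Phi_k(Z)=t_k^{-1}\sum_{j=0}^{p-1}t_{pk+j}Z^j\in\Z_p[Z]$ and
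$$R(\lambda)=\frac{40}{\ell^2-1}B_{p-3}\big(P_{p-3}(\lambda)+\varepsilon P_{p-3}(1-\lambda)\big).$$
Then $B_{p-3}P_{p-3}$ and $P_{p-1}$ lie in $\Z_p[\lambda]$, and in this ring
\begin{align}
\Phi_0&\equiv P_{p-1}^2\pmod p,\label{hasse}\\
\Phi_0\Phi_2-\Phi_1^2&\equiv p^3(9Z^p-6)P_{p-1}R\pmod{p^4}.\label{key}
\end{align}
\end{lemma}

\begin{proof}
The series $B_{p-3}E_{p-3}$ is $p$-integral and $E_{p-1}\equiv1\pmod p$. By \eqref{E}, this gives the integrality, and also
\begin{equation}\label{one}
\Theta^{(p-1)/2}P_{p-1}(\lambda)\equiv1\pmod p.
\end{equation}

A tilde will denote the substitution $q\mapsto q^p$. Since $Z^p/\tilde Z\in1+p\Z_p[[q]]$, we may form
$$K(x)=(Z^p/\tilde Z)^x\sum_{j=0}^{p-1}F_j(x)Z^j.$$
For $i\ge1$, its coefficient of $x^i$ lies in $\Z_p[[q]]$ and has order greater than $3i/4$. The polynomial $\tilde ZA(x)(x+1)^i-x^{i+3}$ has the unit $\tilde Z-1$ as leading coefficient. Division, with no denominators this time, gives
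\begin{equation}\label{K}
K(x)=u_0+u_1x+u_2x^2+\tilde ZA(x)J(x+1)-x^3J(x).
\end{equation}
Here $u_i\in\Z_p[[q]]$, the coefficients of $J$ lie in $p^3\Z_p[[q]]$ and tend to $0$ $p$-adically, and $J(x)\equiv J(0)\pmod{p^4}$.

We compute $u_0,u_1,u_2$ and $J(0)$. Put $\kappa(x)=C^{(p-1)x}F_0(x)$. By \eqref{F} and the binomial expression for $C^kt_k$, the series $\kappa$ is $\beta(x,x)^2$ times $\beta(x,x)$, $\beta(x,2x)$ or $\beta(2x,2x)$, for $\ell=4,3,2$ respectively. Lemma \ref{L22} yields
$$\kappa(x)=1-\frac{120}{\ell(\ell+1)}p^3\zeta_p(3)x^3+O(x^4).$$
Next, $\tau_k(x)F_j(x+k)=F_0(x)\tau_{pk+j}(px)$. Indeed both sides equal $t_{p(x+k)+j}/t_x$ for $x\in\N$, and they become restricted series after clearing denominators.

Replace $x$ by $x+k$ in \eqref{K}, multiply by $\tau_k(x)\tilde Z^k(\tilde Z/C)^x$, and sum over $k\ge0$. The sum converges $q$-adically in $q^{px}\Q_p[[q,x]]$. The terms with $J$ telescope, leaving
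$$\kappa(x)Y(px)=\sum_{i=0}^2u_i\,\widetilde{\theta^iY}(x)-x^3(\tilde Z/C)^xJ(x).$$
Divide by $q^{px}$ and apply Lemma \ref{L41}. Modulo $x^3$ the left side is $\Theta$, while $q^{-x}\theta^i(\Theta q^x)$ is a polynomial in $x$ of degree exactly $i$. Hence $u_2=u_1=0$ and $u_0=\Theta/\tilde\Theta$. The coefficient of $x^3$ then gives
$$J(0)=\Theta\Big(\tilde\cE-p^3\cE+\frac{120p^3\zeta_p(3)}{\ell(\ell+1)}\Big)=\frac{240p^3}{\ell^2-1}\,\Theta\,\big(\cG(q)-\ell^{-1}\cG(q^\ell)\big),$$
where
$$\cG(q)=\frac{\zeta_p(3)}2+\sum_{m\ge1}q^m\sum_{i\mid m,\ p\nmid i}i^{-3}$$
is Serre's $p$-adic Eisenstein series of weight $-2$. Comparing coefficients,
$$\cG\equiv-\frac{B_{p-3}}{2(p-3)}E_{p-3}\equiv\frac16B_{p-3}E_{p-3}\pmod p.$$
By \eqref{E}, \eqref{one} and $(-\ell)^{(p-1)/2}\equiv\varepsilon\pmod p$, it follows that
$$J(0)\equiv p^3R/P_{p-1}\pmod{p^4},\qquad u_0\equiv\Theta^{1-p}\equiv P_{p-1}^2\pmod p.$$

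Finally put $x=k\in\N$ in \eqref{K}:
$$(Z^p/\tilde Z)^k\Phi_k\equiv u_0+\big(Z^pA(k)-k^3\big)J(0)\pmod{p^4}.$$
For $k=0$ this implies \eqref{hasse}. Since $A(0)-2A(1)+A(2)=9$ and $0^3-2\cdot1^3+2^3=6$, we also get
$$(Z^p/\tilde Z)^2(\Phi_0\Phi_2-\Phi_1^2)\equiv(9Z^p-6)u_0J(0)\pmod{p^4}.$$
As $Z^p/\tilde Z\equiv1\pmod p$, this is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{F} and Lemmas \ref{L31} and \ref{L32},
\begin{equation}\label{at1}
\Phi_k(1)\equiv g(k,b)+p^3h_n\big(A(k)-k^3\big)\pmod{p^4}.
\end{equation}
Since $g(k,b)$ has degree at most one in $k$,
\begin{equation}\label{second}
\Phi_0(1)-2\Phi_1(1)+\Phi_2(1)\equiv3p^3h_n\pmod{p^4}.
\end{equation}

Suppose first that $\varepsilon=1$. Then $g(k,b)=W(a/2)^2$ is a unit, and by \eqref{hasse} it is congruent to $P_{p-1}(\frac12)^2$ modulo $p$. Evaluate \eqref{key} at $\lambda=\frac12$, where $Z=1$. By \eqref{at1} and \eqref{second},
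$$3p^3h_nP_{p-1}(\tfrac12)^2\equiv3p^3P_{p-1}(\tfrac12)R(\tfrac12)\pmod{p^4},$$
which gives \eqref{BH}.

Now suppose that $\varepsilon=-1$. Then $n$ is odd, and $p^2\mid\Phi_k(1)$ by \eqref{at1}. The number $\delta=a(a+1)\gamma(a,1)$ is a unit by \eqref{gamma}. Theorem \ref{T1} with $(e,f)=(1,0)$, together with \eqref{M} and \eqref{F}, gives
$$M_{pN}(a)\equiv\delta S_N(a)\pmod{p^2t_N}\qquad(N\in\N).$$
For $k\le2$ we have $t_{k+1}/t_k\in\Z_p$, and therefore
$$\Phi_k'(1)=\frac{M_{pk+p}(a)-M_{pk}(a)}{t_k}-\big(pk-a(a+1)\big)\Phi_k(1)\equiv\delta\pmod{p^2}.$$
Put $\lambda=\frac12+\xi$, so that $Z=1-4\xi^2$ and $\Phi_k=\Phi_k(1)-4\Phi_k'(1)\xi^2+\cdots$. From \eqref{hasse} we obtain
$$P_{p-1}(\tfrac12)\equiv0\pmod p,\qquad P_{p-1}'(\tfrac12)^2\equiv-4\delta\not\equiv0\pmod p.$$
Also $R(\frac12)=0$. Comparing the coefficients of $\xi^2$ in \eqref{key} and using \eqref{second}, we find
$$-12\,\delta\,p^3h_n\equiv3p^3P_{p-1}'(\tfrac12)R'(\tfrac12)\pmod{p^4}.$$
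Hence $h_n\equiv R'(\frac12)/P'_{p-1}(\frac12)\pmod p$, which is \eqref{BH}.
\end{proof}

\end{document}
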